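\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ma}{\mathsf a}
\newcommand{\mw}{\mathsf w}
\newcommand{\me}{\mathsf e}
\newcommand{\mm}{\mathsf m}
\newcommand{\mh}{\mathsf h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
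\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Second variation for singular critical sets]{Minimality via second variation for singular critical sets of a nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acerbi, Fusco and Morini proved that a smooth critical set of the sharp-interface Ohta--Kawasaki energy with positive second variation is an $L^1$-local minimizer, with a quadratic estimate. We extend this theorem to singular critical sets, assuming no structure on the singular set. The energy deficit is comparable to a weighted tilt-excess distance, which dominates the squared $L^1$ distance, if and only if the second variation is positive and every blow-up of the set satisfies a Hardy-type inequality. The last condition is void for smooth sets. At conical and edge singularities it holds when the cone is strictly stable and strictly minimizing. We also find the asymptotically optimal constant in the $L^1$ estimate.
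\end{abstract}
\maketitle

\section{Introduction}

In the theory of Ohta and Kawasaki \cite{OK}, the patterns formed by a diblock copolymer melt result from a balance between interfacial tension and a long-range repulsion. In the sharp-interface limit, the region $F$ occupied by one phase has prescribed volume and energy
\begin{equation}\label{J}
J(F)=P(F)+\gamma\int_M|\nabla v_F|^2\,dx+\int_FU\,dx .
\end{equation}
Here $P$ is the perimeter, $\gamma\ge0$, and $v_F$ is the zero-mean solution of $-\Delta v_F=u_F-\frac1{|M|}\int_Mu_F$, with $u_F=2\chi_F-1$. We let $M$ be a closed connected Riemannian manifold of dimension $N=n+1\geq2$, and we allow an external potential $U\in C^{1,\beta}(M)$, $0<\beta<1$. We fix a closed, possibly trivial, group $\G$ of isometries of $M$ preserving $U$, with Lie algebra $\mathfrak g$ of Killing fields, and set
$$
\alpha(E,F):=\min_{\tau\in\G}|E\triangle\tau F| .
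$$
In the classical model $M$ is the flat torus $\T^N$, $U=0$, and $\G$ is the group of translations.

For that model Acerbi, Fusco and Morini \cite[Theorem 1.1]{AFM} proved that, if $E$ is a \emph{smooth} critical set whose second variation (computed in \cite{CS}) is positive modulo translations, then for some $c,\delta>0$
\begin{equation}\label{AFM}
J(F)\ge J(E)+c\,\alpha(E,F)^2\qquad\text{whenever }|F|=|E|,\ \alpha(E,F)<\delta .
\end{equation}
For the perimeter, qualitative results of this kind go back to \cite{Wh,GB,MR}. The theorem was extended to interfaces meeting a boundary in \cite{JP}, and to Riesz interactions in \cite{BC}. Chodosh, Engelstein and Spolaor \cite{CES} treated the perimeter on manifolds, including degenerate minimizers in analytic metrics. For the Euclidean ball, the $L^1$ distance was replaced by a stronger one, involving the normals, in \cite{FJ,HL}.

All these results concern smooth sets, whereas for $N\ge8$ minimizers may be singular. The singular set of an area-minimizing hypersurface may even be a fractal \cite{Si,Liu}. To our knowledge, the passage from stability to local minimality is known only for $\gamma=0$ and \emph{isolated} singularities with regular, strictly minimizing tangent cones. Smale \cite{Sm} and Wang \cite{Wa} treated minimal hypersurfaces; Wang does not require the cones to be strictly stable. Marshall-Stevens and Niu \cite[Theorem 2]{MN} recently treated the volume-constrained problem. These theorems give minimality in a tubular neighborhood, without a quantitative estimate. Quantitative estimates are known for minimizing cones in $\R^N$, by De Philippis and Maggi \cite{DM} and Niu \cite{N1,N2}.

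The purpose of this paper is to allow an arbitrary singular set. We first describe the objects involved.

\begin{definition}\label{def:crit}
A set $E\subset M$ of finite perimeter, $0<|E|<|M|$, is \emph{critical} if
\begin{itemize}
\item[(C1)] there are $\Lambda,r_\Lambda>0$ such that $P(E)\le P(F)+\Lambda|E\triangle F|$ whenever $E\triangle F$ lies in a ball of radius $r_\Lambda$;
\item[(C2)] for some $\lambda\in\R$, its reduced boundary has weak mean curvature $b:=\lambda-4\gamma v_E-U$.
\end{itemize}
\end{definition}

Every local minimizer is critical, by the argument of \cite[Section 2]{AFM}, and (C1) is automatic for smooth sets. The boundary of a critical set is the union of a hypersurface $\Sigma$, with outer normal $\nu$ and second fundamental form $B$, and a closed singular set $S$. Let $d$ be the distance from $\pa E$, and $\bar d$ the signed distance, negative in $E$. We measure lengths by the \emph{regularity scale}
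\begin{equation}\label{rho}
\rho(x):=\min\Bigl\{\diam M,\ \inf_{y\in\pa E}\bigl(\dist(x,y)+|B(y)|^{-1}\bigr)\Bigr\},
\end{equation}
where $|B|^{-1}:=0$ on $S$; compare \cite{CN,Lo}. The function $\rho$ is $1$-Lipschitz, vanishes exactly on $S$, and satisfies $\rho\ge d$.

Let $H^1_\rho(\Sigma)$ be the space of $\vphi\in H^1_{loc}(\Sigma)$ with $\int_\Sigma(|\nabla\vphi|^2+\rho^{-2}\vphi^2)<\infty$, and let $\widetilde H^1_\rho(\Sigma)$ consist of those with zero mean. The second variation is
$$
\pa^2J(E)[\vphi]:=\int_\Sigma\bigl(|\nabla\vphi|^2-q\vphi^2\bigr)\,d\Hn+8\gamma\|\vphi\,\Hn\llcorner\Sigma\|_{-1}^2,
\qquad q:=|B|^2+\Ric(\nu,\nu)+\pa_\nu b,
$$
where $\|\mu\|_{-1}:=\sup\{\int z\,d\mu:\,z\in C^\infty(M),\ \int z=0,\ \|\nabla z\|_{L^2}\le1\}$. Setting $T(\Sigma):=\{Z\cdot\nu:Z\in\mathfrak g\}$, we say that $E$ has \emph{positive second variation} if
$$
\pa^2J(E)[\vphi]>0\qquad\text{for all }\vphi\in\widetilde H^1_\rho(\Sigma)\setminus T(\Sigma).
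$$
For smooth sets in $\T^N$ this is the hypothesis of \cite{AFM}.

A \emph{blow-up} of $E$ is an $L^1_{loc}$ limit $K\subset\R^N$ of sets $E_k=r_k^{-1}\exp_{x_k}^{-1}(E)$, with $x_k\in\pa E$ and $r_k\to0$. The centers may move, so $K$ minimizes the perimeter in $\R^N$ but need not be a cone. We define $d_K$ and $\rho_K$ as above, omitting $\diam M$.

\begin{definition}\label{def:coer}
A perimeter minimizer $K\subset\R^N$ is \emph{coercive} if there is $\kappa=\kappa(K)>0$ such that
\begin{equation}\label{coer}
P(F;B_R)-P(K;B_R)\ge\kappa\int_{F\triangle K}\frac{d_K}{\rho_K^2}\,dx\qquad\text{whenever }F\triangle K\Subset B_R,\ R>0 .
\end{equation}
\end{definition}

Half-spaces are coercive, since for them $\rho_K\equiv\infty$. By a theorem of Niu \cite{N1}, a nonflat regular cone is coercive exactly when it is strictly stable and strictly minimizing in the sense of \cite{CHS,HS}.

Finally, for a small $\e_0>0$ fixed in Section~\ref{sec:aux}, we extend $\nu$ by the field
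$$
X:=\min\Bigl\{1,\Bigl(2-\frac d{\e_0\rho}\Bigr)_+\Bigr\}\nabla\bar d ,
$$
and we define
$$
A(F):=\int_{\pa^*F}(1-X\cdot\nu_F)\,d\Hn,\qquad W(F):=\int_{F\triangle E}\frac d{\rho^2}\,dx,\qquad
\D(F):=\inf_{\tau\in\G}\bigl[A(\tau F)+W(\tau F)\bigr].
$$
The term $A(F)$ controls $\int_{\pa^*F}|\nu_F-X|^2$, and also the area of $\pa^*F$ outside $\{d<2\e_0\rho\}$. Our main result is the following.

\begin{theorem}\label{th:main}
For every critical set $E$ the following statements are equivalent.
\begin{itemize}
\item[(a)] There are $c,\delta>0$ such that $J(F)\ge J(E)+c\,\D(F)$ for all $F$ with $|F|=|E|$ and $\alpha(E,F)<\delta$.
\item[(b)] $E$ has positive second variation and every blow-up of $E$ is coercive.
\end{itemize}
Moreover, for every critical set $E$ there is $C>0$ such that
\begin{equation}\label{twosided}
\alpha(E,F)^2\le C\,\D(F),\qquad J(F)-J(E)\le C\,\D(F)\qquad\text{whenever }|F|=|E| .
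\end{equation}
In particular, {\rm(b)} implies \eqref{AFM}.
\end{theorem}

By \eqref{twosided}, the distance in (a) is the strongest possible up to a constant factor. The blow-ups of a smooth set are half-spaces, so Theorem~\ref{th:main} contains \cite[Theorem 1.1]{AFM} and turns it into a two-sided estimate. No uniformity of the constants $\kappa(K)$ is assumed in (b). The same proof gives the best constant in \eqref{AFM}; for the disk this question was studied in \cite{CL}.

\begin{theorem}\label{th:const}
If {\rm(b)} holds, then
$$
\lim_{\delta\to0}\ \inf_{\substack{|F|=|E|\\0<\alpha(E,F)<\delta}}\frac{J(F)-J(E)}{\alpha(E,F)^2}
=\min_{\vphi\in\widetilde H^1_\rho(\Sigma)\setminus T(\Sigma)}\frac{\pa^2J(E)[\vphi]}{2\dist_{L^1}(\vphi,T(\Sigma))^2}.
$$
\end{theorem}

In some situations only tangent cones have to be examined. Call a nonflat minimizing cone $\mathbf C$ \emph{strict} if its boundary is smooth away from the vertex, strictly stable and strictly minimizing. The Simons cone is an example. Call $x\in S$ a \emph{strict conical point} if all tangent cones of $E$ at $x$ are strict. Call it a \emph{strict edge point} if some $C^1$ chart centered at $x$, with isometric differential at $x$, maps $E$ locally onto $\mathbf C\times\R^\ell$ with $\mathbf C\subset\R^{N-\ell}$ strict.

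\begin{corollary}\label{cor:edge}
Let $E$ be a critical set whose singular points are all strict conical points or strict edge points. Then \eqref{AFM} holds if and only if $E$ has positive second variation, and in that case {\rm(a)} holds as well.
\end{corollary}

Already for $\gamma=0$ and conical points, this strengthens the volume-constrained statement of \cite[Theorem 2]{MN}: it gives an $L^1$-neighborhood and a sharp estimate.

Let us state what we do not prove. Coercivity of the blow-ups is necessary for (a), but we do not know whether it can be dropped if one asks only for \eqref{AFM}. By Theorem~\ref{th:main}, a counterexample would produce a perimeter minimizer in $\R^N$ that is not coercive. We know of none, but as far as we are aware its existence is undecided even among regular cones. We also do not verify \eqref{coer} for the blow-ups of the examples in \cite{Si}.

We now outline the proof. The method of \cite{AFM} replaces a competitor by a graph over $\pa E$, which is not possible near $S$. We work instead with arbitrary competitors, starting from an exact identity for the deficit, of the type used in \cite{FHLS,HL}. Away from $S$, one-dimensional slicing shows that the normalized deficit is asymptotically bounded below by the second variation. The main point is to exclude a concentration of negative energy at $S$. For this we show that a competitor can be cut along any wall, at a cost controlled by the part of $A+W$ lying near the wall. Averaging over random walls, in the spirit of De Giorgi's slicing method, confines a bad competitor to a cell of size comparable to $\rho$. A nested choice of such cells then produces a single blow-up violating \eqref{coer}. This last idea is borrowed from the work of Lindner and Seidel on limit operators \cite{LS}.

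Section~\ref{sec:aux} contains the preliminary estimates and Section~\ref{sec:lin} the linearization. Minimality near the singular set is proved in Section~\ref{sec:sing}, and the two theorems in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we prove the corollary and give examples with non-isolated singularities.

\section{Notation and auxiliary results}\label{sec:aux}

From now on $E$ is a fixed critical set and all competitors have finite perimeter. Constants $c,C$ depend on $E$ and on the data. Note that $b\in C^{1,\beta}(M)$, since $v_E\in W^{2,p}$ for all $p<\infty$. We use the following classical consequences of (C1), (C2) and the Schauder estimates; see \cite[Part III]{Ma}, and \cite{Mo} for the Riemannian setting.
\begin{itemize}
\item[(R1)] $\Sigma$ is of class $C^{3,\beta}$, $\Hn(S)=0$, and $cr^n\le\Hn(\pa E\cap B_r(x))\le Cr^n$ for $x\in\pa E$ and $r\le\diam M$.
\item[(R2)] Every sequence of rescalings $E_k$ has a subsequence converging to a perimeter minimizer $K$. The perimeter measures converge, and the boundaries converge locally in the Hausdorff sense. Near each regular point of $\pa K$ they converge in $C^2$, as single graphs.
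\item[(R3)] A nontrivial perimeter minimizer in $\R^N$ is a half-space if $N\le7$, or if the regular part of its boundary is totally geodesic.
\end{itemize}
Along a blow-up sequence we multiply the metric by $r_k^{-2}$ and mark the rescaled objects with the index $k$. Thus $d_k=d/r_k$, $\rho_k=\rho/r_k$, $b_k=r_kb$, while $P$, $A$, $W$ are divided by $r_k^n$.

\begin{lemma}\label{lm:rho}
{\rm(i)} If $E_k\to K$, then $d_k\to d_K$ and $\rho_k\to\rho_K$ locally uniformly. The function $\rho_K$ is finite unless $K$ is a half-space.

{\rm(ii)} If $\e_0$ is small, $y\in\Sigma$ and $|s|<5\e_0\rho(y)$, then $y$ is the unique point of $\pa E$ nearest to $\exp_y(s\nu(y))$, and $\bar d(\exp_y(s\nu(y)))=s$.

{\rm(iii)} $\int_M\rho^{-1}\,dx<\infty$.
\end{lemma}

\begin{proof}
(i) By (R3) applied to tangent cones, $|B_K|$ is unbounded near every singular point of $\pa K$. The infimum defining $\rho_K$ may therefore be restricted to regular points, and (R2) gives $\limsup\rho_k\le\rho_K$. Conversely, if $y_k\in\pa E_k$ tend to $y$, then $y\in\pa K$ and $\liminf|B_k(y_k)|^{-1}\ge|B_K(y)|^{-1}$, trivially so if $y$ is singular. Hence the $1$-Lipschitz functions $\rho_k$ converge to $\rho_K$. The other assertions follow from (R2) and (R3).

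(ii) Otherwise the property fails for some $y_k$, $s_k$ with $s_k/\rho(y_k)\to0$. Blow up at $y_k$ with radii $|s_k|$. By (i) the limit is a half-space. The convergence is then $C^2$ on every ball, so the property holds for large $k$.

(iii) There is $c\in(0,\frac12)$ such that, for $x'\in\pa E$ and $r\le\diam M$, the set $\pa E\cap B_{r/2}(x')$ contains a point where $\rho\ge2cr$. Indeed, this follows by contradiction from (i) and from the density of regular points in $\pa E$ and in the boundaries of its blow-ups. Given $x\notin S$, apply this with $r=\rho(x)$ and $x'$ a point of $\pa E$ nearest to $x$. By (R1), the set
$$
\Sigma_x:=\{y\in\Sigma:\ \dist(x,y)\le2\rho(x),\ \rho(y)\ge c\rho(x)\}
$$
has measure at least $c'\rho(x)^n$. For $y\in\Sigma_x$ the numbers $\rho(x)$ and $\rho(y)$ are comparable. By Fubini's theorem,
$$
\int_M\frac{dx}\rho\le C\int_M\int_{\Sigma_x}\frac{d\Hn(y)}{\rho(y)^N}\,dx\le C\int_\Sigma\frac{|B_{C\rho(y)}(y)|}{\rho(y)^N}\,d\Hn\le CP(E).\qedhere
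$$
\end{proof}

We fix a small $\e_0\le1/100$ as in (ii) and use $(y,s)$ as coordinates in the tube $\{|s|<5\e_0\rho(y)\}$, which contains $\{d\le3\e_0\rho\}\setminus S$. Since $|B|\le1/\rho$ on $\Sigma$, the Riccati equation shows that the metric is $ds^2+g_s$, with $\frac12g_0\le g_s\le2g_0$, and that
\begin{equation}\label{riccati}
\Delta\bar d(y,s)=b(y)-\bigl(|B|^2+\Ric(\nu,\nu)\bigr)(y)\,s+O(s^2/\rho^3).
\end{equation}
The field $X$ is locally Lipschitz in $M\setminus S$, with $|X|\le1$ and $X=\nu$ on $\Sigma$. Let $\sigma=-1$ in $E$ and $\sigma=1$ outside, and set $V:=\sigma(\Div X-b)$. From \eqref{riccati}, and from $|\Div X|\le C/\rho$ where $d\ge\e_0\rho$, we get
\begin{equation}\label{V}
|V|\le C\frac d{\rho^2}\quad\text{in }M,\qquad \frac{V(y,s)}{|s|}\to-q(y)\quad\text{as $s\to0$, locally uniformly on }\Sigma .
\end{equation}
We shall often use the cut-off $\psi_r:=\min\{1,(4\rho/r-1)_+\}$. It vanishes on $\{\rho\le r/4\}$, equals $1$ on $\{\rho\ge r/2\}$, and satisfies $|\nabla\psi_r|\le2/\rho$. Multiplying by $\psi_r$, one sees that $C^1_c(\Sigma)$ is dense in $H^1_\rho(\Sigma)$.

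\begin{lemma}\label{lm:id}
For every $F$,
\begin{equation}\label{id1}
P(F)-P(E)-\int_M(\chi_F-\chi_E)b\,dx=A(F)+\int_{F\triangle E}V\,dx .
\end{equation}
If $|F|=|E|$, then
\begin{equation}\label{id2}
J(F)-J(E)=A(F)+\int_{F\triangle E}V\,dx+4\gamma\|\chi_F-\chi_E\|_{-1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:rho}(iii), $\Div X\in L^1(M)$ and $\int_M|\nabla\psi_r|\to0$ as $r\to0$. Apply the divergence theorem to $\psi_rX$ and let $r\to0$. Since $\Hn(S)=0$, we get $P(F)=A(F)+\int_F\Div X$ and $P(E)=\int_E\Div X$. As $\chi_F-\chi_E=\sigma\chi_{F\triangle E}$, this gives \eqref{id1}. Then \eqref{id2} follows from
$$
\int_M|\nabla v_F|^2-\int_M|\nabla v_E|^2=4\int_M(\chi_F-\chi_E)v_E+4\|\chi_F-\chi_E\|_{-1}^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{lm:trace}
For $z\in H^1(M)$, $r>0$, every set $F$ and every $\vphi\in H^1_\rho(\Sigma)$,
$$
\int_{(F\triangle E)\cap\{\rho\le r\}}|z|\,dx\le C\sqrt{rW(F)}\,\|z\|_{H^1},\qquad
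\int_\Sigma|\vphi z|\,d\Hn\le C\|\vphi/\rho\|_{L^2}\|z\|_{H^1}.
$$
\end{lemma}

\begin{proof}
The part of $(F\triangle E)\cap\{\rho\le r\}$ where $d>\e_0\rho$ has volume at most $rW(F)/\e_0$, so there we use H\"older's inequality. The rest is covered by the segments $I_y=\{|s|<2\e_0\rho(y)\}$ with $\rho(y)\le2r$. Let $l(y)$ be the length of $(F\triangle E)\cap I_y$, and $z^*(y):=\sup_{I_y}|z|$. Then
$$
l(y)^2\le4\int_{(F\triangle E)\cap I_y}|s|\,ds,\qquad\rho(y)z^*(y)^2\le C\int_{I_y}(z^2+|\nabla z|^2)\,ds .
$$
Hence $\int_\Sigma l^2/\rho^2\le CW(F)$ and $\int_{\Sigma\cap\{\rho\le2r\}}(\rho z^*)^2\le Cr\|z\|_{H^1}^2$. Both estimates now follow from the Cauchy--Schwarz inequality.
\end{proof}

Since $|q|\le C/\rho^2$, the lemma shows that $\pa^2J(E)$ is continuous on $H^1_\rho(\Sigma)$, and that this space embeds in $L^1(\Sigma)$. It also gives
\begin{equation}\label{L1W}
|F\triangle E|^2+\|\chi_F-\chi_E\|_{-1}^2\le CW(F).
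\end{equation}
Together with \eqref{V}, \eqref{id2} and the invariance of $J$ under $\G$, this proves \eqref{twosided}.

We close the section with a remark on the group. Let $\G_E$ be the stabilizer of $E$. Its Lie algebra is $\{Z\in\mathfrak g:Z\cdot\nu\equiv0\}$; let $\mathfrak p$ be a complement of it in $\mathfrak g$. If $t_k\to0$ and $Z_k/t_k\to Z$, the divergence theorem gives
\begin{equation}\label{flow}
t_k^{-1}\bigl(\chi_{\exp(Z_k)E}-\chi_E\bigr)\to(Z\cdot\nu)\,\Hn\llcorner\Sigma\qquad\text{as distributions.}
\end{equation}
If $|\tau_kE\triangle E|\to0$, then $\tau_k$ accumulates only on $\G_E$. So for large $k$ we can write
\begin{equation}\label{slice}
\tau_k=\exp(Z_k)\tau_k',\qquad\tau_k'\in\G_E,\quad Z_k\in\mathfrak p,\quad|Z_k|\le C|\tau_kE\triangle E| .
\end{equation}
The last bound follows by contradiction from \eqref{flow} with $t_k=|Z_k|$.

\section{Linearization and second variation}\label{sec:lin}

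In tubular coordinates the term $A$ is governed by the convex, positively $1$-homogeneous function
$$
\Phi(p,\eta):=\sqrt{|p|^2+\eta^2}+\eta=2\eta_++\frac{|p|^2}{\sqrt{|p|^2+\eta^2}+|\eta|},\qquad p\in\R^n,\ \eta\in\R .
$$
It is nondecreasing in $|p|$. The second expression and the Cauchy--Schwarz inequality give
\begin{gather}
2\eta_+\le\Phi(p,\eta),\qquad\Phi(\theta p,\eta)\le\theta^2\Phi(p,\eta)\quad(\theta\ge1),\label{Phi1}\\
\Phi(p,\eta)\ge\theta|p|+\theta^2\eta\quad(0\le\theta\le1),\label{Phi2}\\
\Phi(p,\eta)\ge Y\cdot p+\bigl(1-\sqrt{1-|Y|^2}\bigr)\eta\quad(|Y|\le1).\label{Phi3}
\end{gather}
By \eqref{Phi1}, replacing $g_s$ by a comparable metric changes an integral of $\Phi$ only by a bounded factor. This factor is close to $1$ if the two metrics are close.

\begin{lemma}\label{lm:lin}
Let $E_k\to E_\infty$ be either the constant sequence $E$, or a blow-up sequence whose limit is not a half-space. Set $q_\infty=q$ in the first case and $q_\infty=|B_\infty|^2$ in the second. Let $\Sigma_\infty$, $S_\infty$ be the regular and singular parts of $\pa E_\infty$, and $\mh:=\Hn\llcorner\Sigma_\infty$. Assume that $t_k\to0^+$ and
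$$
A_k(F_k)+W_k(F_k)\le Ct_k^2 ,
$$
and put $G_k:=F_k\triangle E_k$. Then, up to a subsequence, there is $\vphi\in H^1_{loc}(\Sigma_\infty)$ such that, as Radon measures on the complement of $S_\infty$,
\begin{gather}
\frac{\chi_{F_k}-\chi_{E_k}}{t_k}\wto\vphi\,\mh,\qquad\frac{d_k\chi_{G_k}}{t_k^2}\wto\frac{\vphi^2}2\,\mh,\qquad\frac{V_k\chi_{G_k}}{t_k^2}\wto-\frac{q_\infty\vphi^2}2\,\mh,\label{lin1}\\
t_k^{-2}(1-X_k\cdot\nu_{F_k})\,\Hn\llcorner\pa^*F_k\wto\mu\ge\tfrac12|\nabla\vphi|^2\,\mh .\label{lin2}
\end{gather}
For the constant sequence, moreover, $\vphi\in H^1_\rho(\Sigma)$, the first convergence in \eqref{lin1} holds on all of $M$, and
\begin{equation}\label{lin3}
\alpha(E,F_k)/t_k\to\dist_{L^1}(\vphi,T(\Sigma)).
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\it Step 1. Compactness in a cylinder.} Fix $y_0\in\Sigma_\infty$ and let $a:=3\e_0\rho_\infty(y_0)$. Near $y_0$, parametrize the hypersurfaces $\pa E_k$ over a small ball $O\subset\R^n$ by maps converging in $C^2$, with limit metric Euclidean at $y_0$. In the corresponding coordinates $(y,s)\in\mathcal C:=O\times(-a,a)$ we have $E_k=\{s<0\}$ and $X_k=\theta_k\pa_s$ with $0\le\theta_k\le1$. The metrics converge uniformly.

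Write $\chi_k:=\chi_{F_k}$, and consider the measure $\Phi_k:=\Phi(D_y\chi_k,D_s\chi_k)$ on $\mathcal C$. Since $1-\eta\le2(1-\theta\eta)$ for $|\eta|\le1$ and $0\le\theta\le1$, we have $\Phi_k(\mathcal C)\le Ct_k^2$. Define
$$
h_k(y):=\int_{-a}^a(\chi_k-\chi_{E_k})\,ds,\qquad w_k(y):=\int_{-a}^as(\chi_k-\chi_{E_k})\,ds=\int_{-a}^a|s|\chi_{G_k}\,ds .
$$
Then $\int_Ow_k\le Ct_k^2$ and $|h_k|\le\int\chi_{G_k}\,ds\le2\sqrt{w_k}$.

Let $N_k\subset O$ be the set of $y$ for which $\chi_k(y,\cdot)$ has an upward jump. By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP} and \eqref{Phi1}, $|N_k|\le(D_s\chi_k)^+(\mathcal C)\le Ct_k^2$. For a.e.\ $y\notin N_k$ the slice of $F_k$ is the interval $(-a,h_k(y))$, and so $w_k(y)=h_k(y)^2/2$.

Integration by parts in $s$ gives $-D_s\chi_k(\mathcal C)\le|O|$ and $-\int_{\mathcal C}s^2\,dD_s\chi_k\le2\int_Ow_k$; in the second inequality the boundary terms have the favorable sign. Using \eqref{Phi2} with $\theta=t_k$ and with $\theta=|s|/a$, we obtain
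\begin{align*}
|Dh_k|(O)&\le|D_y\chi_k|(\mathcal C)\le t_k^{-1}\Phi_k(\mathcal C)+t_k|O|\le Ct_k,\\
|Dw_k|(O)&\le\int_{\mathcal C}|s|\,d|D_y\chi_k|\le a\,\Phi_k(\mathcal C)+\frac2a\int_Ow_k\le Ct_k^2 .
\end{align*}
By compactness in $BV$, a subsequence of $h_k/t_k$ converges in $L^1(O)$ to some $\vphi$, and $w_k/t_k^2$ converges in $L^1(O)$ as well. The second limit is $\vphi^2/2$, because $|N_k|\to0$.

In particular, $w_k/t_k^2$ is equi-integrable. For every $\e>0$, the set $G_k\cap\{|s|>\e\}$ projects into $N_k\cup\{|h_k|>\e\}$, whose measure tends to zero. Therefore
\begin{equation}\label{tight}
|G_k\cap\mathcal C\cap\{|s|>\e\}|=o(t_k^2),\qquad|G_k\cap(N_k\times(-a,a))|=o(t_k).
\end{equation}
This proves the first two convergences in \eqref{lin1} for test functions supported in the cylinder. The third follows from \eqref{V}. In the blow-up case the remainder in \eqref{riccati} is uniform in $k$, and the curvature of $M$ and $\nabla b_k$ are $O(r_k^2)$.

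\noindent{\it Step 2. The remaining points.} At a point outside $S_\infty$ that lies in no such cylinder we have $d_\infty>2\e_0\rho_\infty$. Hence $X_k=0$ in a small ball $B'$ around it for large $k$, and $P(G_k;B')+|G_k\cap B'|\le Ct_k^2$. The relative isoperimetric inequality gives $|G_k\cap B'|\le Ct_k^{2N/n}=o(t_k^2)$. A partition of unity and a diagonal argument complete the proof of \eqref{lin1}.

\noindent{\it Step 3. Proof of \eqref{lin2}.} Let $\mu$ be a weak limit of the measures in \eqref{lin2}. Take a ball $O'\subset O$, $0<a'\le a$, and $Y\in C^1_c(O';\R^n)$. By \eqref{Phi3} with the vector $t_kY(y)$, an integration by parts and \eqref{tight},
$$
\liminf_kt_k^{-2}\Phi_k\bigl(O'\times(-a',a')\bigr)\ge\int_{O'}\Bigl(-\vphi\Div Y-\tfrac12|Y|^2\Bigr)dy .
$$
Taking the supremum over $Y$, we see that $\vphi\in H^1(O)$ and that the left-hand side is at least $\frac12\int_{O'}|\nabla\vphi|^2$. Near $(y_0,0)$ we have $X_k=\pa_s$, and the metrics are as close to the Euclidean one as we wish. Letting $a'\to0$ and differentiating measures, we find that for each $\e>0$ the inequality $\mu\ge\frac{1-\e}2|\nabla\vphi|^2\mh$ holds near $y_0$. As $y_0$ and $\e$ are arbitrary, \eqref{lin2} follows.

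\noindent{\it Step 4. The constant sequence.} By \eqref{lin1} and \eqref{lin2}, $\vphi\in H^1_\rho(\Sigma)$. Lemma~\ref{lm:trace} with $z=1$ gives
\begin{equation}\label{tight2}
|G_k\cap\{\rho\le r\}|\le C\sqrt r\,t_k ,
\end{equation}
so the first convergence in \eqref{lin1} extends to $M$.

Let $Z\in\mathfrak g$ and $E^k:=\exp(t_kZ)E$. In each cylinder, $E^k$ is the subgraph of $t_kZ\cdot\nu+o(t_k)$. Moreover, $|(E^k\triangle E)\cap\{\rho<r\}|\le Ct_kP(E;\{\rho<2r\})$ for large $k$. Using Steps 1 and 2, \eqref{tight2} and $\Hn(S)=0$, we get $|F_k\triangle E^k|/t_k\to\|\vphi-Z\cdot\nu\|_{L^1}$. This proves the upper bound in \eqref{lin3}.

For the lower bound, write $\alpha(E,F_k)=|F_k\triangle\tau_kE|$. Then $|\tau_kE\triangle E|\le Ct_k$. By \eqref{slice}, $\tau_kE=\exp(Z_k)E$, where $Z_k/t_k\to Z$ along a subsequence. By \eqref{flow}, $(\chi_{F_k}-\chi_{\tau_kE})/t_k\to(\vphi-Z\cdot\nu)\mh$. We conclude by the lower semicontinuity of the total variation.
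\end{proof}

\begin{remark}\label{rm:graph}
Let $\vphi\in C^1_c(\Sigma)$ have zero mean, and fix $\vphi_0\in C^1_c(\Sigma)$ with integral $1$. For small $t>0$, the normal graph of $t\vphi+c_t\vphi_0$ bounds a set $F_t$ with $|F_t|=|E|$, for a suitable $c_t=O(t^2)$. Direct expansion gives $A(F_t)=\frac{t^2}2\int_\Sigma|\nabla\vphi|^2+o(t^2)$, $W(F_t)=O(t^2)$, and
$$
\Bigl|\int_M(\chi_{F_t}-\chi_E)z-t\int_\Sigma\vphi z\Bigr|\le Ct^{3/2}\|z\|_{H^1}.
$$
From \eqref{V}, \eqref{id2} and \eqref{lin3} we obtain
\begin{equation}\label{graph}
\frac{J(F_t)-J(E)}{t^2}\to\frac12\pa^2J(E)[\vphi],\qquad\frac{\alpha(E,F_t)}t\to\dist_{L^1}(\vphi,T(\Sigma)).
\end{equation}
In the same way, testing \eqref{coer} with normal graphs gives
\begin{equation}\label{hardy}
\int_{\Sigma_K}\bigl(|\nabla\vphi|^2-|B_K|^2\vphi^2\bigr)\,d\Hn\ge\kappa\int_{\Sigma_K}\frac{\vphi^2}{\rho_K^2}\,d\Hn
\end{equation}
for all $H^1$ functions with compact support in the regular part $\Sigma_K$ of $\pa K$.
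\end{remark}

\section{Coercive blow-ups imply minimality near the singular set}\label{sec:sing}

It is convenient to pass from sets to functions. Let $\Omega:=M\setminus\pa E$, and let $\F$ be the class of bounded nonnegative functions in $BV(\Omega)$. The field $\sigma X$ is continuous in $\Omega$ and equals $\nabla d$ where $d\le\e_0\rho$. To $f\in\F$ we associate the finite measures on $\Omega$
$$
\ma_f:=|Df|+\sigma X\cdot Df,\qquad\mw_f:=f\frac d{\rho^2}\,dx,\qquad\me_f:=\ma_f+\mw_f,\qquad\mm_f:=\ma_f+fV\,dx .
$$
The first three are nonnegative, subadditive in $f$, and lower semicontinuous on open sets under bounded $L^1$ convergence. By \eqref{V}, $|\mm_f|\le C\me_f$.

If $f=\chi_{F\triangle E}$, then $\ma_f$ is the restriction to $\Omega$ of $(1-X\cdot\nu_F)\Hn\llcorner\pa^*F$. If in addition $F\supset E$ or $F\subset E$, then $\nu_F=\nu$ a.e.\ on $\pa^*F\cap\Sigma$, and \eqref{id1} gives
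\begin{equation}\label{onesided}
\ma_f(\Omega)=A(F),\qquad\mm_f(\Omega)=P(F)-P(E)-\int_M(\chi_F-\chi_E)b\,dx .
\end{equation}

We say that $x,x'\in M\setminus S$ are \emph{$R$-close} if $\dist(x,x')\le R\min\{\rho(x),\rho(x')\}$. In that case $\rho(x)\le(1+R)\rho(x')$. If also $x',x''$ are $R'$-close, then $x,x''$ are $R''$-close, with $R''$ depending only on $R$ and $R'$. For $\Gamma\subset M$ we set
$$
\Gamma_\theta:=\{x\in\Omega:\dist(x,\Gamma)<\theta\rho(x)\}.
$$

The next lemma cuts $f$ along an arbitrary wall $\Gamma$. Multiplying by a cut-off function would not do: for a graph of height $t$ it costs an amount of order $t$, while $\me_f$ is of order $t^2$. We compress $f$ towards $\Sigma$ instead.

\begin{lemma}\label{lm:cut}
There is $C>0$ with the following property. For every $\Gamma\subset M$ and $f\in\F$ there is $\tilde f\in\F$ such that
\begin{itemize}
\item[(i)] $\tilde f=0$ in $\Gamma_{1/10}$, and $\tilde f=f$ in a neighborhood of $\Omega\setminus\Gamma_{1/2}$;
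\item[(ii)] $\me_{\tilde f}(\Gamma_{1/2})\le C\me_f(\Gamma_{1/2})$;
\item[(iii)] every point of $\spt\tilde f\setminus S$ is $1$-close to a point of $\spt f$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\it Step 1. Construction.} We may assume $\Gamma\neq\emptyset$. Let $\delta_\Gamma:=\dist(\cdot,\Gamma)/\rho$ and
$$
\zeta:=\min\{1,(10\delta_\Gamma-2)_+\},\qquad\omega:=\min\Bigl\{1,\Bigl(2-\frac{4d}{\e_0\rho}\Bigr)_+\Bigr\}.
$$
Both functions have gradient bounded by $C/\rho$. On either side of $\Sigma$ we use the coordinates $(y,s)$ with $s=d>0$, and we call \emph{fibers} the segments $\{y\}\times(0,\frac35\e_0\rho(y))$. On the fibers $\sigma X=\pa_s$. The function $u:=\omega f$ vanishes outside their union and near their outer ends; we extend it by zero to all $s>0$. Define
$$
u_\zeta(y,s):=u\bigl(y,s/\zeta(y)\bigr)\ \text{ if }\zeta(y)>0,\qquad u_\zeta(y,s):=0\ \text{ if }\zeta(y)=0,
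$$
with $u_\zeta:=0$ outside the fibers, and set
$$
\tilde f:=u_\zeta+\zeta(1-\omega)f .
$$
Since $\e_0\le1/100$, the function $\delta_\Gamma$ varies by less than $1/40$ along any closed fiber that meets $\{\delta_\Gamma\le1/2\}$. Hence $\tilde f=0$ where $\delta_\Gamma<0.1$ and $\tilde f=f$ where $\delta_\Gamma>0.35$. This gives (i), and (iii) is clear from the construction. For (ii) it suffices to prove that $\tilde f\in\F$ and
\begin{equation}\label{cut1}
\me_{\tilde f}(\{\delta_\Gamma<0.4\})\le C\me_f(\{\delta_\Gamma\le0.45\}).
\end{equation}

\noindent{\it Step 2. Proof of \eqref{cut1}.} Approximate $f$ strictly in $BV(\Omega)$ by uniformly bounded, nonnegative smooth functions. The measures $\me$ then converge narrowly in $\Omega$, and $f\mapsto\tilde f$ is continuous in $L^1$. By lower semicontinuity we may thus assume $f\in C^\infty(\Omega)\cap W^{1,1}(\Omega)$. For the same reason we may replace $\zeta$ by $\max\{\zeta,\e\}$ in $u_\zeta$, provided our estimates do not depend on $\e$.

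For a locally Lipschitz $\psi$ with values in $[0,1]$ we have $\ma_{\psi f}\le\ma_f+2f|\nabla\psi|\,dx$. The gradients of $\omega$ and $\zeta(1-\omega)$ vanish where $d<\e_0\rho/4$, so they are bounded by $Cd/\rho^2$. Therefore
\begin{equation}\label{cut2}
\me_u+\me_{\zeta(1-\omega)f}\le C\me_f\qquad\text{as measures.}
\end{equation}
On the fibers, $\ma_u$ is comparable to $\Phi(\nabla_yu,\pa_su)\,d\Hn(y)\,ds$, and likewise for $u_\zeta$. Write $p=\nabla_yu$ and $\eta=\pa_su$. A change of variables in $s$, convexity and \eqref{Phi1} give, for a.e.\ $y$,
\begin{align*}
\int\Phi(\nabla_yu_\zeta,\pa_su_\zeta)\,ds&=\int\Phi(\zeta p-s\eta\nabla\zeta,\eta)\,ds\\
&\le2\int\Phi(p,\eta)\,ds+2\int\Phi(s\eta\nabla\zeta,\eta)\,ds .
\end{align*}
We have $\Phi(s\eta\nabla\zeta,\eta)\le2\eta_++\frac12s^2|\nabla\zeta|^2|\eta|$. Moreover $|\eta|=2\eta_+-\eta$, $s|\nabla\zeta|\le C$, and $-\int s^2\eta\,ds=2\int su\,ds$. Since $2\eta_+\le\Phi(p,\eta)$, it follows that
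$$
\int\Phi(\nabla_yu_\zeta,\pa_su_\zeta)\,ds\le C\int\Phi(p,\eta)\,ds+\frac C{\rho(y)^2}\int su\,ds .
$$
Also $\int su_\zeta\,ds\le\int su\,ds$. Integrating over the fibers that meet $\{\delta_\Gamma<0.4\}$ and using \eqref{cut2}, we obtain \eqref{cut1}. The same change of variables, with Lemma~\ref{lm:rho}(iii), gives $|D\tilde f|(\Omega)\le C(|Df|(\Omega)+\sup f)$. Hence $\tilde f\in\F$.
\end{proof}

\begin{lemma}\label{lm:loc}
There are $C,L_0>0$ with the following property. Let $L\ge L_0$, $0\le\e\le1$, and let $f\in\F\setminus\{0\}$ satisfy $\mm_f(\Omega)\le\e\,\me_f(\Omega)$. Then there is $f'\in\F\setminus\{0\}$ with
$$
\mm_{f'}(\Omega)\le\Bigl(\e+\frac CL\Bigr)\me_{f'}(\Omega).
$$
Its support avoids $S$, any two of its points are $CLe^L$-close, and each of them is $1$-close to a point of $\spt f$.
\end{lemma}

\begin{proof}
Embed $M$ isometrically in some $\R^m$. For $\vartheta\in[0,L]$ and $z\in[0,1]^m$, divide $M\setminus S$ into the layers
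$$
M_j:=\{\vartheta+jL<\log\rho<\vartheta+(j+1)L\},\qquad j\in\Z .
$$
Subdivide $M_j$ by the open cubes of side $l_j:=Le^{\vartheta+(j+1)L}$ with vertices in $l_j(z+\Z^m)$. We call the resulting open sets \emph{cells}, and let $\Gamma$ be the complement of their union in $M\setminus S$. Any two points in the closure of a cell are $CLe^L$-close.

Choose $(\vartheta,z)$ uniformly at random and fix $x\in\Omega$. If $x\in\Gamma_{1/2}$, there are two possibilities. Either $\log\rho(x)$ is within $\log2$ of $\vartheta+L\Z$, or $x$ lies in some $M_j$ within distance $\rho(x)/2\le l_j/(2L)$ of a face of the corresponding cubes. Hence the probability that $x\in\Gamma_{1/2}$ is at most $(2+m)/L$. By Fubini's theorem, for some $(\vartheta,z)$,
$$
\me_f(\Gamma_{1/2})\le\frac{2+m}L\,\me_f(\Omega).
$$
The function $\tilde f$ of Lemma~\ref{lm:cut} then satisfies
$$
\me_{\tilde f}(\Omega)\ge\Bigl(1-\frac CL\Bigr)\me_f(\Omega),\qquad\mm_{\tilde f}(\Omega)\le\Bigl(\e+\frac CL\Bigr)\me_f(\Omega).
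$$
For large $L$ it is therefore nonzero, and $\mm_{\tilde f}(\Omega)\le(\e+C'/L)\me_{\tilde f}(\Omega)$. Since $\tilde f$ vanishes near $\Gamma$, both sides are sums over the restrictions of $\tilde f$ to the cells. At least one nonzero restriction satisfies the same inequality, and we take it as $f'$.
\end{proof}

We can now prove the key estimate of the paper.

\begin{proposition}\label{prop:near}
Assume that every blow-up of $E$ is coercive. Then there are $r_0,\kappa_0>0$ such that
\begin{equation}\label{near1}
\mm_f(\Omega)\ge\kappa_0\,\me_f(\Omega)\qquad\text{for all $f\in\F$ vanishing on }\{\rho>r_0\}.
\end{equation}
Consequently, for all $f\in\F$ and $0<r<r_0$,
\begin{equation}\label{near2}
\mm_f(\{\rho\le r/2\})\ge\kappa_0\,\me_f(\{\rho\le r/2\})-C\me_f(\{r/2<\rho<2r\}).
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{near1} fails, there are $f_k\in\F$ vanishing on $\{\rho>4^{-k}\}$ with $\mm_{f_k}(\Omega)<2^{-k}\me_{f_k}(\Omega)$.

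\noindent{\it Step 1. Choice of the blow-up.} Fix a large $j_0$. Starting from $f_k$, apply Lemma~\ref{lm:loc} successively with $L=2^k,2^{k-1},\dots,2^{j_0}$. We obtain nonzero functions $f_k^k,f_k^{k-1},\dots,f_k^{j_0}$ such that
\begin{equation}\label{near3}
\mm_{f_k^j}(\Omega)\le\Bigl(2^{-k}+C\sum_{i\ge j}2^{-i}\Bigr)\me_{f^j_k}(\Omega)\le C_12^{-j}\me_{f_k^j}(\Omega).
\end{equation}
Here $j_0$ is chosen so that $2^{j_0}\ge L_0$ and $C_12^{-j_0}\le1/2$.

Pick $x_k\in\spt f_k^{j_0}$. For each $j$, a chain of $j-j_0$ steps between $1$-close points joins $x_k$ to $\spt f_k^j$. Hence every point of $\spt f_k^j$ is $R_j$-close to $x_k$, with $R_j$ \emph{independent of $k$}. Since $\rho$ at most doubles at each step, we also have $r_k:=\rho(x_k)\le2^k4^{-k}\to0$.

Blow up with radii $r_k$ at points of $\pa E$ nearest to $x_k$. Along a subsequence $E_k\to K$, and the rescaled points $x_k$ converge to a point where $\rho_K=1$. Thus $K$ is not a half-space. Let $\kappa>0$ be its constant in \eqref{coer}. By Lemma~\ref{lm:rho}(i), for each $j$ and all large $k$ the rescaled supports of $f_k^j$ lie in a fixed compact set $Q_j$ disjoint from the singular set of $K$.

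\noindent{\it Step 2. Reduction to sets.} Fix $j\ge j_0$. From \eqref{near3} and \eqref{V} we get $\ma_{f_k^j}(\Omega)\le C\mw_{f_k^j}(\Omega)$. Hence
$$
\mm_{f_k^j}(\Omega)\le C_22^{-j}\mw_{f_k^j}(\Omega),
$$
with $C_2$ independent of $j$ and $k$. Both sides obey the coarea formula, and both are additive with respect to the two sides of $\pa E$. So the same inequality holds for the characteristic function of a set of finite perimeter and positive measure, contained in $\spt f_k^j$ and lying on one side of $\pa E$.

Let $G_k\subset Q_j$ be the rescaling of this set, $F_k:=E_k\triangle G_k$, and $t_k^2:=W_k(F_k)>0$. The numbers $t_k$ are bounded. By \eqref{onesided},
\begin{equation}\label{near4}
A_k(F_k)+\int_{G_k}V_k\,dx\le C_22^{-j}t_k^2,\qquad\text{and so}\quad A_k(F_k)\le Ct_k^2 .
\end{equation}
Passing to a subsequence, we may assume that $t_k\to t\ge0$.

\noindent{\it Step 3. Passage to the limit.} Suppose first that $t>0$. Take a ball $B_R\supset Q_j$ with $P(K;\pa B_R)=0$. By \eqref{id1} and \eqref{near4},
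$$
P_k(F_k;B_R)-P_k(E_k;B_R)\le C_22^{-j}t_k^2+O(r_k).
$$
Thus, up to a subsequence, $F_k\to F$ in $L^1_{loc}$, with $F\triangle K\subset Q_j$. The weights $d_k/\rho_k^2$ converge uniformly on $Q_j$, so $\int_{F\triangle K}d_K/\rho_K^2=t^2$. Lower semicontinuity and (R2) give $P(F;B_R)-P(K;B_R)\le C_22^{-j}t^2$. By \eqref{coer}, $\kappa\le C_22^{-j}$.

Suppose now that $t=0$. Lemma~\ref{lm:lin} and \eqref{near4} give a function $\vphi\in H^1$, supported in $\Sigma_K\cap Q_j$, with
$$
\frac12\int_{\Sigma_K}\frac{\vphi^2}{\rho_K^2}=1,\qquad\frac12\int_{\Sigma_K}\bigl(|\nabla\vphi|^2-|B_K|^2\vphi^2\bigr)\le C_22^{-j}.
$$
By \eqref{hardy}, again $\kappa\le C_22^{-j}$.

The set $K$ does not depend on $j$. Letting $j\to\infty$, we reach a contradiction, and \eqref{near1} is proved.

\noindent{\it Step 4. Proof of \eqref{near2}.} Apply Lemma~\ref{lm:cut} with $\Gamma=\{\rho=r\}$, for which $\Gamma_{1/2}\subset\{r/2<\rho<2r\}$. Then apply \eqref{near1} to $\tilde f\chi_{\{\rho<r\}}$, and use (i), (ii) and $|\mm_{\tilde f}|\le C\me_{\tilde f}$.
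\end{proof}

\section{Positive second variation and $L^1$-local minimality}\label{sec:proof}

The next proposition shows that any part of $W$ which concentrates on the singular set contributes a positive amount of energy.

\begin{proposition}\label{prop:liminf}
Assume that every blow-up of $E$ is coercive. Let $|F_k|=|E|$, $|F_k\triangle E|\to0$ and $t_k^2:=W(F_k)>0$, and suppose that $J(F_k)-J(E)\le Ct_k^2$. Then Lemma~\ref{lm:lin} applies with $E_k=E$. The resulting function $\vphi$ belongs to $\widetilde H^1_\rho(\Sigma)$, the number $\theta:=1-\frac12\int_\Sigma\vphi^2/\rho^2$ is nonnegative, and along the subsequence
\begin{equation}\label{liminf}
\liminf_k\frac{J(F_k)-J(E)}{t_k^2}\ge\frac12\pa^2J(E)[\vphi]+\kappa_0\theta .
\end{equation}
\end{proposition}

\begin{proof}
Since $d/\rho^2\le1/\rho\in L^1(M)$, we have $t_k\to0$. By \eqref{id2} and \eqref{V}, $A(F_k)\le Ct_k^2$. So Lemma~\ref{lm:lin} applies. The first convergence in \eqref{lin1} holds on $M$, and it gives $\int_\Sigma\vphi=0$ and
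\begin{equation}\label{nonloc}
\liminf_kt_k^{-2}\|\chi_{F_k}-\chi_E\|_{-1}^2\ge\|\vphi\,\Hn\llcorner\Sigma\|_{-1}^2 .
\end{equation}
Let $f_k:=\chi_{F_k\triangle E}$. We may assume that $t_k^{-2}\mw_{f_k}\wto\mw$ and $t_k^{-2}\me_{f_k}\wto\me$ as measures on $M$. Then $\mw(M)=1$, and \eqref{lin1} gives $\theta=\mw(S)\ge0$.

For $r<r_0$ we have
$$
A(F_k)+\int_Mf_kV\ge\int_{\pa^*F_k}\psi_r(1-X\cdot\nu_{F_k})\,d\Hn+\int_M\psi_rf_kV+\int_\Omega(1-\psi_r)\,d\mm_{f_k}.
$$
By \eqref{near2}, the last integral is at least
$$
\kappa_0\mw_{f_k}(\{\rho<r/2\})-C\me_{f_k}(\{r/4\le\rho\le2r\}).
$$
Divide by $t_k^2$ and use \eqref{lin1} and \eqref{lin2}. We get
$$
\liminf_k\frac1{t_k^2}\Bigl(A(F_k)+\int_Mf_kV\Bigr)\ge\frac12\int_\Sigma\psi_r\bigl(|\nabla\vphi|^2-q\vphi^2\bigr)+\kappa_0\mw(S)-C\me(\{r/4\le\rho\le2r\}).
$$
As $r\to0$ the last term tends to zero, because $\me$ is finite. The first term converges by dominated convergence. Now \eqref{liminf} follows from \eqref{id2} and \eqref{nonloc}.
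\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The estimates \eqref{twosided} were proved in Section~\ref{sec:aux}.

\noindent{\it Step 1. {\rm(b)} implies {\rm(a)}.} Assume by contradiction that there are sets $F_k$ with $|F_k|=|E|$, $\alpha(E,F_k)\to0$ and
\begin{equation}\label{contra}
J(F_k)-J(E)<\tfrac1k\D(F_k).
\end{equation}
These conditions are invariant under $\G$. We may therefore assume that the identity minimizes $\tau\mapsto\|\chi_{\tau F_k}-\chi_E\|_{-1}$, or equivalently that it maximizes $\tau\mapsto\int_{\tau F_k}v_E$. The identity also maximizes $\tau\mapsto\int_{\tau E}v_E$. Differentiating, we find
\begin{equation}\label{balance}
\int_M(\chi_{F_k}-\chi_E)\,Z\cdot\nabla v_E\,dx=0\qquad\text{for all }Z\in\mathfrak g .
\end{equation}
Moreover $\|\chi_{F_k}-\chi_E\|_{-1}\le C\alpha(E,F_k)^{1/2}\to0$. Hence $\chi_{F_k}\wto\chi_E$ in $L^2$, and so $|F_k\triangle E|\to0$.

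By \eqref{contra}, $t_k^2:=W(F_k)>0$. By \eqref{id2} and \eqref{V},
$$
A(F_k)\le\tfrac1k\bigl(A(F_k)+t_k^2\bigr)+Ct_k^2 .
$$
Thus $\D(F_k)\le Ct_k^2$, and Proposition~\ref{prop:liminf} with \eqref{contra} gives $\vphi\in\widetilde H^1_\rho(\Sigma)$ such that
\begin{equation}\label{contra2}
\tfrac12\pa^2J(E)[\vphi]+\kappa_0\theta\le0 .
\end{equation}
Since $\theta\ge0$ and the second variation is positive, $\vphi=Z\cdot\nu$ for some $Z\in\mathfrak g$.

Set $z:=Z\cdot\nabla v_E$, which is continuous and belongs to $H^1(M)$. Dividing \eqref{balance} by $t_k$ and passing to the limit, we get $\int_\Sigma\vphi z=0$. Killing fields commute with the Laplacian, so $-\Delta z=Z\cdot Du_E=-2\vphi\,\Hn\llcorner\Sigma$. Therefore $\int_M|\nabla z|^2=-2\int_\Sigma\vphi z=0$, and $\vphi=0$. But then $\theta=1$, which contradicts \eqref{contra2}.

\noindent{\it Step 2. \eqref{AFM} implies that the second variation is positive.} By \eqref{AFM} and \eqref{graph},
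$$
\pa^2J(E)[\vphi]\ge2c\dist_{L^1}(\vphi,T(\Sigma))^2
$$
for all $\vphi\in C^1_c(\Sigma)$ with zero mean. By density the inequality extends to $\widetilde H^1_\rho(\Sigma)$. As $T(\Sigma)$ is finite dimensional, the claim follows. Recall that (a) implies \eqref{AFM}.

\noindent{\it Step 3. {\rm(a)} implies that every blow-up is coercive.} Let $E_k\to K$, with centers $x_k$ and radii $r_k$. We may assume that $x_k$ converges and that $K$ is not a half-space, so that $n\ge7$ by (R3). Let $F\triangle K\Subset B_R$, and suppose that $\Delta:=P(F;B_R)-P(K;B_R)$ is finite. Enlarging $R$ and passing to a subsequence, we may assume that $P(K;\pa B_R)=0$ and that the traces of $\chi_{E_k}$ on $\pa B_R$ converge in $L^1$ to that of $\chi_K$.

Inside $B_{Rr_k}(x_k)$, replace $E$ by $\exp_{x_k}(r_kF)$. Then restore the volume by a normal deformation of size $O(r_k^N)$ near a fixed point of $\Sigma$ different from $\lim x_k$. The resulting sets $F_k$ satisfy $|F_k|=|E|$ and $|F_k\triangle E|\le Cr_k^N$. The last two terms of $J$ are Lipschitz continuous with respect to the $L^1$ distance. Hence, by (R2),
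$$
J(F_k)-J(E)=r_k^n\bigl(\Delta+o(1)\bigr).
$$
By (a) there are $\tau_k\in\G$ such that
$$
c\,W(\tau_k^{-1}F_k)\le r_k^n(\Delta+o(1)).
$$
From \eqref{L1W} we get $|\tau_kE\triangle E|\le Cr_k^{n/2}$. Write $\tau_k$ as in \eqref{slice}, so that $|Z_k|\le Cr_k^{n/2}=o(r_k)$. Since $W$ is invariant under $\G_E$, we have $W(\tau_k^{-1}F_k)=W(\exp(-Z_k)F_k)$. The rescalings of $\exp(-Z_k)F_k$ converge to $F$ in $L^1_{loc}$. Fatou's lemma and Lemma~\ref{lm:rho}(i) give
$$
c\int_{F\triangle K}\frac{d_K}{\rho_K^2}\,dx\le\Delta .
$$
Thus \eqref{coer} holds, in fact with the same constant $\kappa=c$ for all blow-ups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:const}]
Let $c_1$ be the limit on the left-hand side, and $c_2<\infty$ the infimum of the quotient on the right. By \eqref{graph} and density, $c_1\le c_2$.

Choose $F_k$ with $|F_k|=|E|$, $0<\alpha_k:=\alpha(E,F_k)\to0$ and $(J(F_k)-J(E))/\alpha_k^2\to c_1$. By (a), $\D(F_k)\le C\alpha_k^2$. After applying isometries we may assume that $t_k^2:=W(F_k)\le C\alpha_k^2$. By \eqref{L1W}, $\alpha_k\le|F_k\triangle E|\le Ct_k$, so Proposition~\ref{prop:liminf} applies. By \eqref{lin3},
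$$
\dist_{L^1}(\vphi,T(\Sigma))=\lim_k\alpha_k/t_k>0 .
$$
Then \eqref{liminf} gives
$$
c_1\ge\frac{\pa^2J(E)[\vphi]}{2\dist_{L^1}(\vphi,T(\Sigma))^2}\ge c_2 .
$$
Hence $c_1=c_2$, and the infimum is attained at $\vphi$.
\end{proof}

\section{Application: conical and edge singularities}\label{sec:appl}

We use the following result of Niu \cite[Theorem 3]{N1}. A minimizing cone $\mathbf C$, whose boundary is smooth away from the vertex, is strictly stable and strictly minimizing if and only if there is $c>0$ such that
\begin{equation}\label{niu}
P(F;B_R)-P(\mathbf C;B_R)\ge c\int_{F\triangle\mathbf C}\frac{d_{\mathbf C}(x)}{|x|^2}\,dx\qquad\text{whenever }F\triangle\mathbf C\Subset B_R .
\end{equation}
For the Simons cone, \eqref{niu} is contained in \cite{DM}. If $\mathbf C$ is nonflat, then $c|x|\le\rho_{\mathbf C}(x)\le|x|$ by homogeneity. So \eqref{niu} is equivalent to coercivity.

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
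By Theorem~\ref{th:main} and Step 2 of its proof, it suffices to show that every blow-up $K$ is coercive. We may assume that the centers $x_k$ converge to a point $x$. If $x\in\Sigma$, then $K$ is a half-space.

Let $x$ be a strict conical point, and $s_k:=\dist(x_k,x)$. If $s_k/r_k$ has a bounded subsequence, then $K$ is a translate of a tangent cone at $x$, and \eqref{niu} applies. Otherwise we blow up at $x$ with radii $s_k$. The limit is a cone that is smooth away from the vertex, so Lemma~\ref{lm:rho}(i) gives $\rho(x_k)\ge cs_k$ along a subsequence. Hence $\rho(x_k)/r_k\to\infty$, and $K$ is a half-space.

Let $x$ be a strict edge point. The rescalings of the chart around $x_k$ converge in $C^1_{loc}$ to a linear isometry. So $K$ is congruent either to a half-space or to $K':=\mathbf C\times\R^\ell$. The functions $d_{K'}$ and $\rho_{K'}$ do not depend on the variable $z\in\R^\ell$, and coincide with $d_{\mathbf C}$ and $\rho_{\mathbf C}$. Denoting by $F_z$ the slices of $F$, we have
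$$
P\bigl(F;B_R^{N-\ell}\times B_R^\ell\bigr)\ge\int_{B_R^\ell}P\bigl(F_z;B_R^{N-\ell}\bigr)\,dz,
$$
with equality for $F=K'$. Integrating \eqref{niu} in $z$, we conclude that $K'$ is coercive.
\end{proof}

\begin{remark}[Examples with non-isolated singularities]
For $\gamma=0$ and $U=0$, Marshall-Stevens and Niu \cite{MN} construct sets $E_0$ in closed manifolds $M_0$, with constant mean curvature and strict conical points, whose second variation is positive on all of $H^1_\rho\setminus\{0\}$. The slicing argument above shows that $E_0\times\T^\ell\subset M_0\times\T^\ell$ is a critical set satisfying (b). Its singular set has dimension $\ell$.

There are also examples in the flat torus, for every $\gamma\ge0$, if a potential is allowed. Let $E_0\subset\T^8$ coincide near the origin with the Simons cone $\{|x'|<|x''|\}$, $x',x''\in\R^4$, and be smooth elsewhere. Let $b_0$ be a smooth extension of its mean curvature that vanishes near the origin. Let $b_1$ be a smooth function that vanishes on $\pa E_0$, equals $|x'|^2-|x''|^2$ near the origin, and has $\pa_\nu b_1>0$ at all regular points. Set
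$$
E:=E_0\times\T^\ell,\qquad U:=-b_0+Lb_1-4\gamma v_E,
$$
and take $\G$ trivial. Then $E$ is critical with $b=b_0-Lb_1$, and all its singular points are strict edge points.

On the Simons cone $|B|^2=6/|x|^2$, while the constant in Hardy's inequality is $25/4$. A partition of unity therefore gives, for some $r>0$ and with constants independent of $L$,
$$
\pa^2J(E)[\vphi]\ge c\int_\Sigma\frac{\vphi^2}{\rho^2}-C\int_{\Sigma\cap\{\rho\ge r\}}\vphi^2+L\int_\Sigma\pa_\nu b_1\,\vphi^2 .
$$
For $L$ large the second variation is positive, and Corollary~\ref{cor:edge} applies.
\end{remark}

\end{document}
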